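\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathscr{C}_{a,b}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\oo}{\Omega}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal convex sets in a spherical shell]{Optimal convex sets in a spherical shell:\\ sharp thresholds and fractal contact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize $J_\la(\oo)=\la|\oo|-P(\oo)$ among convex bodies of $\R^n$ lying between two concentric balls of radii $a<b$. In the plane, Bianchini and Henrot proved that the solutions are polygons for all intermediate values of $\la$. For $n\ge3$ we show that the intermediate range is exactly $\frac{n-1}{2b}<\la<\frac na$, and that there the solutions have zero Gauss curvature almost everywhere. Near the first threshold the polygons are replaced by fractals: every solution touches the outer sphere along a set whose Hausdorff dimension lies strictly between $n-2$ and $n-1$.
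\end{abstract}

\maketitle

\section{Introduction}

Reverse isoperimetric problems ask for sets with large perimeter and small volume. They are well posed when the competitors are convex and confined, and their solutions are typically singular. A basic example is
\begin{equation}\label{PB}
\min_{\oo\in\C}J_\la(\oo),\qquad J_\la(\oo)=\la|\oo|-P(\oo),
\end{equation}
where $\la\ge0$, $|\cdot|$ is the volume, $P$ is the surface area, and
$$
\C=\{\oo\subset\R^n\ :\ \oo\text{ compact and convex},\ D_a\subseteq\oo\subseteq D_b\},\qquad 0<a<b.
$$
Here $D_r$ is the closed ball of radius $r$ about the origin. Solutions exist by Blaschke's selection theorem.

For $n=2$, Lamboley and Novruzi \cite{LN} showed that solutions are locally polygonal inside the ring. Bianchini and Henrot \cite[Theorem 1.1]{BH} then proved that a solution is $D_b$ if $\la\le\frac1{2b}$, a polygon if $\frac1{2b}<\la<\frac2a$, and $D_a$ if $\la>\frac2a$. Polygons also maximize the perimeter among convex sets of given area in a disc \cite{Bo} or in a triangle \cite{AFF}.

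Much less is known for $n\ge3$. For a class of related problems, Bucur, Fragal\`a and Lamboley \cite{BFL} exclude smooth pieces of boundary with positive Gauss curvature. One of the quermassintegral inequalities of Bokowski and Heil \cite{BoH} gives
\begin{equation}\label{BoH}
(n-1)|\oo|-2bP(\oo)+(n+1)|D_b|\ge0\qquad\text{for convex }\oo\subseteq D_b,
\end{equation}
so that $D_b$ solves \eqref{PB} when $\la\le\frac{n-1}{2b}$. The elementary inequality $aP(\oo)\le n|\oo|$ does the same for $D_a$ when $\la\ge\frac na$. We show that both thresholds are sharp, and we study the solutions between them. For a solution $\oo$ we set
$$
Z_a=\partial\oo\cap\partial D_a,\qquad Z_b=\partial\oo\cap\partial D_b,
$$
and we write $\dim$ for the Hausdorff dimension. The constants $\delta_n,\ep_n>0$ below depend only on $n$.

\begin{theorem}\label{main}
Let $n\ge3$ and let $\oo$ be any solution of \eqref{PB}.
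\begin{itemize}
\item If $0\le\la\le\frac{n-1}{2b}$, then $\oo=D_b$.
\item If $\frac{n-1}{2b}<\la<\frac na$, then the Gauss curvature of $\partial\oo$ vanishes almost everywhere, $\dim Z_a<n-1$, and $\dim Z_b\le n-1-\delta_n$.
\item If $\la>\frac na$, then $\oo=D_a$.
\end{itemize}
\end{theorem}

The planar theorem suggests that in the second case $\oo$ should be a polytope, or at least be bounded by finitely many developable pieces. Our principal result shows that the truth is very different, in every shell.

\begin{theorem}\label{fractal}
Let $n\ge3$ and $\frac{n-1}2<\la b<\frac{n-1}2+\ep_n$. Then every solution of \eqref{PB} satisfies
$$
n-2+\delta_n\le\dim Z_b\le n-1-\delta_n .
$$
\end{theorem}

All points of $Z_b$ are extreme points of $\oo$. Since $\dim Z_b$ is not an integer, these solutions are not even subanalytic sets. For larger values of $\la$ we prove the following.

\begin{theorem}\label{further}
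Let $n\ge3$ and let $\oo$ be any solution of \eqref{PB}.
\begin{enumerate}
\item If $\la\le\frac{n-1}b$, then $\HH^{n-2}(Z_b)>0$. In particular $\oo$ is not a polytope.
\item $\dim Z_b\le n-2+o(1)$ as $\la b\to\infty$, uniformly in $a$.
\item If $n\ge4$ and $\frac{n-1}a<\la<\frac na$, then $\oo$ is not a polytope.
\end{enumerate}
\end{theorem}

By (2), the lower bound of Theorem \ref{fractal} cannot hold on the whole intermediate range for all shells. The questions that we leave open are listed in Section \ref{open}.

The idea behind Theorem \ref{fractal} is as follows. Just above the first threshold it pays to cut any small cap from $D_b$, but the caps should hardly overlap. Finitely many arcs can tile a circle, whereas small caps on a sphere always leave gaps, and these must be cut again. To make this precise we approximate $\oo$ by balls with finitely many caps removed, and we bound the overlaps at every place and every scale (Lemmas \ref{approx} and \ref{local}). Blow-ups are then exact packings of balls. The residual set of such a packing is known to be large, by the theorems of Wesler \cite{W} and Larman \cite{L}. We prove the local variant that we need by the classical device of intersecting the packing with lines.

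Theorem \ref{main} is proved in Section \ref{secmain}, and Theorems \ref{fractal} and \ref{further} in Section \ref{secfurther}.

\section{Main results}\label{secmain}

Since $J_\la(b\oo)=b^{n-1}J_{\la b}(\oo)$, we take $b=1$ unless otherwise stated. We put
$$
m=n-1\ge2,\qquad \ep=2\la-m,\qquad S=\partial D_1 .
$$
The letters $c,C$ denote positive constants, which depend only on $n$ unless otherwise stated. Open Euclidean balls are denoted by $B(x,r)$. The \emph{cap} $\Sigma(p,r)$ is the open geodesic ball with center $p$ and radius $r$ in a sphere.

A subset $Z$ of an $m$-sphere is \emph{$\eta$-porous} if, for every $x\in Z$ and all sufficiently small $r$, the cap $\Sigma(x,r)$ contains a cap of radius $\eta r$ which misses $Z$. Such a set satisfies
\begin{equation}\label{por}
\dim Z\le d_m(\eta),\quad\text{where}\quad d_m(\eta)<m\quad\text{and}\quad\lim_{\eta\to1/2}d_m(\eta)=m-1 .
\end{equation}
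For subsets of $\R^m$ see \cite[Chapter 11]{M} and \cite{Sa}. The spherical case follows by stereographic projection. For standard facts on convex bodies we refer to \cite{Sc}.

\subsection{Approximation by problems of finite dimension}

Fix a dense sequence $(\nu_i)$ in $S$, any three terms of which are linearly independent. A \emph{truncated ball} is a body
$$
K=K(h)=\{x\in D_1\ :\ x\cdot\nu_i\le h_i,\ i=1,\dots,N\},\qquad h\in(0,\infty)^N .
$$
Let $F_i=K\cap\{x\cdot\nu_i=h_i\}$ and, for $j\ne i$,
$$
f_i=\HH^m(F_i),\qquad f_{ij}=\HH^{m-1}(F_i\cap F_j),\qquad \ell_i=\HH^{m-1}(F_i\cap S).
$$
These numbers vanish when $h_i\ge1$. Let $\theta_{ij}$ be the angle between $\nu_i$ and $\nu_j$, let $\alpha_i=\arccos\min\{h_i,1\}$, and set $t_{ij}=\tan(\theta_{ij}/2)$, $t_i=\tan(\alpha_i/2)$. We have
\begin{equation}\label{elem}
|\nu_i-\nu_j|^2=2t_{ij}\sin\theta_{ij},\qquad\text{and}\qquad |h_i-h_j|\le|\nu_i-\nu_j|\le2t_{ij}\ \text{ if }F_i\cap F_j\ne\emptyset .
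\end{equation}

\begin{lemma}\label{formulas}
The volume and the perimeter of $K(h)$ are $C^1$ functions of $h$, and
\begin{gather}
\partial_i|K|=f_i,\qquad \partial_iP(K)=\sum_{j\ne i}t_{ij}f_{ij}+t_i\ell_i,\label{der}\\
mf_i=\sum_{j\ne i}\Big(h_it_{ij}+\frac{h_j-h_i}{\sin\theta_{ij}}\Big)f_{ij}+(1+h_i)t_i\ell_i .\label{mink}
\end{gather}
\end{lemma}

\begin{proof}
By the choice of the normals, and because $m\ge2$, any three of the hypersurfaces $S$, $\{x\cdot\nu_i=h_i\}$ meet in an $\HH^{m-1}$-null set. Hence $f_i,f_{ij},\ell_i$ are continuous in $h$, by dominated convergence. The first formula is Fubini's theorem.

Let $K'$ be the body obtained by dropping the $i$-th constraint. Let $\theta$ be the angle between its outer normal and $\nu_i$, so that $0<\theta<\pi$ almost everywhere on $\partial K'$. The divergence theorem and the coarea formula give
$$
P(K)=\int_{\partial K'\cap\{x\cdot\nu_i<h_i\}}(1-\cos\theta)\,d\HH^m=\int_{-1}^{h_i}\int_{\partial K'\cap\{x\cdot\nu_i=\tau\}}\tan\frac\theta2\,d\HH^{m-1}\,d\tau ,
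$$
which proves the second formula.

Finally apply the divergence theorem in $F_i$ to the field $x-h_i\nu_i$. Its outer normal component is $(h_j-h_i\cos\theta_{ij})/\sin\theta_{ij}$ on $F_i\cap F_j$, and $\sin\alpha_i=(1+h_i)t_i$ on $F_i\cap S$. This is \eqref{mink}. (If $f_i=0$, then $\HH^{m-1}(F_i)=0$ and all the terms vanish.)
\end{proof}

It follows that $2\partial_iJ_\la(K)=\ep f_i-E_i$, where
\begin{equation}\label{E}
E_i=2\partial_iP(K)-mf_i=\sum_{j\ne i}\Big((2-h_i)t_{ij}+\frac{h_i-h_j}{\sin\theta_{ij}}\Big)f_{ij}+(1-h_i)t_i\ell_i .
\end{equation}
The next lemma gives optimality conditions without assuming any regularity of the solution.

\begin{lemma}\label{approx}
Let $\oo$ solve \eqref{PB} and let $\ep'>\ep$. There are truncated balls $K_N\supseteq\oo$ which converge to $\oo$ and satisfy $E_i\le\ep'f_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $\la'=(m+\ep')/2>\la$, and let $h_\oo$ be the support function of $\oo$. Choose $K_N$ minimizing $J_{\la'}(K(h))$ under the constraints $h_\oo(\nu_i)\le h_i\le1$, $i\le N$. If $h_i<1$, then $\partial_iJ_{\la'}\ge0$, which is the required inequality. If $h_i=1$, then $E_i=f_i=0$.

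The bodies with $h_i=h_\oo(\nu_i)$ converge to $\oo$. So every limit point $K$ of $(K_N)$ satisfies $J_{\la'}(K)\le J_{\la'}(\oo)$. We also have $J_\la(K)\ge J_\la(\oo)$, and therefore $|K|\le|\oo|$. Since $K\supseteq\oo$, we get $K=\oo$.
\end{proof}

We now localize. With exponential weights, the error caused by the localization is absorbed by the main term.

\begin{lemma}\label{local}
Let $K$ be a truncated ball, $p\in S$ and $r>0$. Put $v_i=e^{-|\nu_i-p|/(3r)}$ if $h_i\ge1-r^2$, and $v_i=0$ otherwise. Then
$$
\sum_iv_iE_i\ge\frac12\sum_{i<j}(v_i+v_j)t_{ij}f_{ij}\qquad\text{and}\qquad\sum_iv_if_i\le Cr^m .
$$
\end{lemma}

\begin{proof}
If $v_i>0$ and $x\in F_i$, then $|x-\nu_i|^2\le2-2h_i\le2r^2$. Hence $v_i\le2e^{-|x-p|/(3r)}$ on $F_i$. By convexity $\HH^m(\partial K\cap B(p,s))\le Cs^m$ for all $s$, and the second inequality follows.

By \eqref{E}, the first inequality holds provided that
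$$
\frac{(v_i-v_j)(h_i-h_j)}{\sin\theta_{ij}}\ge-\frac12(v_i+v_j)t_{ij}\qquad\text{whenever }f_{ij}>0 .
$$
If $v_iv_j=0$, the left side is nonnegative. Otherwise take $x\in F_i\cap F_j$. We have
\begin{gather*}
|h_i-h_j|=\Big|\Big(x-\frac{\nu_i+\nu_j}2\Big)\cdot(\nu_i-\nu_j)\Big|\le\sqrt2\,r|\nu_i-\nu_j|,\\
|v_i-v_j|\le\frac{v_i+v_j}2\,|\log v_i-\log v_j|\le(v_i+v_j)\frac{|\nu_i-\nu_j|}{6r}.
\end{gather*}
By \eqref{elem} the left side is at most $\frac{\sqrt2}3(v_i+v_j)t_{ij}$ in absolute value, and $\frac{\sqrt2}3<\frac12$.
\end{proof}

\subsection{Extremal values of $\la$}

We need a stable version of the optimality of the outer ball, so we give a proof independent of \eqref{BoH}.

\begin{proposition}\label{balls}
Let $\oo$ solve \eqref{PB}. If $\la>n/a$, then $\oo=D_a$. If $\ep\le0$, then $\oo=D_1$. Moreover $\oo\to D_1$ as $\ep\to0^+$, uniformly with respect to $a$ and to the choice of the solution.
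\end{proposition}

\begin{proof}
With $\nu$ the outer normal, $n|\oo|=\int_{\partial\oo}x\cdot\nu\ge aP(\oo)$. For $\la>n/a$ this gives
$$
J_\la(\oo)\ge(\la-n/a)|\oo|\ge(\la-n/a)|D_a|=J_\la(D_a),
$$
and the second inequality is strict unless $\oo=D_a$.

For a truncated ball we have $P(K)-n|K|=\sum_i(1-h_i)f_i$. Multiplying \eqref{mink} by $1-h_i$, summing, and using \eqref{elem} and \eqref{E}, we find
\begin{align*}
m\big(P(K)-n|K|\big)&=\sum_{i<j}\Big((h_i-h_i^2+h_j-h_j^2)t_{ij}+\frac{(h_i-h_j)^2}{\sin\theta_{ij}}\Big)f_{ij}+\sum_i(1-h_i^2)t_i\ell_i\\
&\le\frac52\sum_{i<j}t_{ij}f_{ij}+2\sum_i(1-h_i)t_i\ell_i\le2\sum_iE_i .
\end{align*}
Apply Lemma \ref{approx} and let $\ep'$ decrease to $\max\{\ep,0\}$. We obtain
\begin{equation}\label{stab}
0\le m\big(P(\oo)-n|\oo|\big)\le2\max\{\ep,0\}P(\oo).
\end{equation}
A convex body $K\subseteq D_1$ with $P(K)=n|K|>0$ has $x\cdot\nu=1$ almost everywhere on its boundary, so it is $D_1$. This settles the case $\ep\le0$.

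If $\ep\to0^+$, then $P(\oo)\ge-J_\la(D_1)=(n-\la)|D_1|$ stays away from zero. By \eqref{stab}, every limit $K$ of solutions satisfies $P(K)=n|K|>0$, and hence equals $D_1$.
\end{proof}

\begin{remark}
For $\la=n/a$, the same proof shows that the solutions are exactly the bodies of $\C$ with $x\cdot\nu=a$ almost everywhere, that is, those circumscribed about $D_a$.
\end{remark}

\subsection{Intermediate values of $\la$}

We begin with the outer contact set.

\begin{proposition}\label{upper}
If $\ep>0$ and $\oo$ solves \eqref{PB}, then $Z_b$ is porous with a constant depending only on $n$. Hence $\dim Z_b\le n-1-\delta_n$.
\end{proposition}

\begin{proof}
Let $\eta\in(0,1)$, $p\in S$, and let $r>0$ be small, with $\cos r\ge a$. Assume that every cap of radius $\eta r$ in $\Sigma(p,3r)$ meets $Z_b$. Let $K=K(h)$ with $h_i=h_\oo(\nu_i)$, $i\le N$. Take $v$ as in Lemma \ref{local}, and put $K'=K(h+\eta^2r^2v)$. The weights of Lemma \ref{local} do not change along the segment from $h$ to $h+\eta^2r^2v$. Integrating along it, we get
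$$
J_{m/2}(K')\le J_{m/2}(K),\qquad|K'|\le|K|+C\eta^2r^{m+2}.
$$

We claim that $\Sigma(p,r)\subset K'$. Let $q\in\Sigma(p,r)$ and suppose that $q\cdot\nu_i>h_i$. The cap $\Sigma(\nu_i,\alpha_i)$ contains $q$ and misses $Z_b$. If $\alpha_i\ge\eta r$, then $q$ lies in a subcap of radius $\eta r$, which contradicts our assumption. Thus $\alpha_i<\eta r$. It follows that $h_i\ge1-\eta^2r^2/2$ and $v_i\ge e^{-2/3}>1/2$. Hence $h_i+\eta^2r^2v_i\ge1$, and the claim is proved.

So $K'$ coincides with $D_1$ in the half-space $\{x\cdot p\ge\cos r\}$. Cutting off this part gives a body $K''\in\C$ and lowers the volume by at least $cr^{m+2}$. It raises $J_{m/2}$ by at most $Cr^{m+4}$, as we see by integrating \eqref{E} for a ball with a single cut. Therefore
$$
J_\la(\oo)\le J_\la(K'')\le J_\la(K)+Cr^{m+4}+\frac\ep2(C\eta^2-c)r^{m+2}.
$$
Let $N\to\infty$, so that $J_\la(K)\to J_\la(\oo)$. If $\eta=\eta(n)$ is chosen with $C\eta^2<c$, we have a contradiction for all small $r$. Thus $Z_b$ is $(\eta/3)$-porous, and \eqref{por} applies.
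\end{proof}

The next lemma compares the addition of a cone with the removal of a cap. These are the two perturbations used in the plane in \cite[Theorem 2.1]{BH}. At points of positive curvature they were used in \cite{RSW} for Mahler's problem.

\begin{lemma}\label{parab}
Let $\oo$ solve \eqref{PB}, let $H_k$ be supporting hyperplanes at points $x_k\in\partial\oo$, and let $r_k\to0$. Suppose that, with origin at $x_k$, the boundary is locally the graph of a convex function $\varphi_k\ge0$ over $H_k$. Suppose also that $u_k(y)=r_k^{-2}\varphi_k(r_ky)$ converges locally uniformly in $\R^m$ to $u(y)=\frac12Ay\cdot y$, with $A$ positive definite.
\begin{enumerate}
\item If $\sup_k|x_k|<1$, then $\la\ge\frac nm\operatorname{tr}A$.
\item If $\inf_k\operatorname{dist}(H_k,D_a)>0$, then $\la\le\frac12\operatorname{tr}A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=(Ay\cdot y)^{1/2}$. In case (1) take the convex hull of $\oo$ and the point at height $-r_k^2/2$ over $x_k$. In case (2) remove the part of $\oo$ below height $r_k^2/2$. The new body belongs to $\C$ for large $k$.

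Let $\tilde u_k$ be its rescaled graph function. In case (1) it is obtained, along each ray from the origin, by drawing the tangent to $u_k$ from $(0,-1/2)$. In case (2) it is $\max\{u_k,1/2\}$. By convexity, the modification is confined to $\{\tau<2\}$ for large $k$, and $\tilde u_k\to\tilde u$. Here $\tilde u=u$ for $\tau\ge1$, while for $\tau<1$ we have $\tilde u=\tau-1/2$ in case (1) and $\tilde u=1/2$ in case (2).

The gradients of these convex functions converge boundedly almost everywhere on $\{\tau<2\}$. Dividing the change of $J_\la$ by $r_k^{m+2}$ and passing to the limit, we get
$$
\la\int(u-\tilde u)\ge\frac12\int\big(|\nabla\tilde u|^2-|\nabla u|^2\big).
$$
In the variable $A^{1/2}y$, the mean of $|\nabla_y\tau|^2$ over each sphere is $\operatorname{tr}A/m$. The inequality thus becomes, in the two cases respectively,
$$
\frac\la{m(m+1)(m+2)}\ge\frac{\operatorname{tr}A}{m^2(m+2)},\qquad-\frac\la{m(m+2)}\ge-\frac{\operatorname{tr}A}{2m(m+2)} .
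$$
These are the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{balls} and \ref{upper}, it remains to treat $Z_a$ and the curvature when $m/2<\la<n/a$.

Suppose that $Z_a$ is not $\eta$-porous for any $\eta$. Then there are $x_k\in Z_a$ and $R_k\to0$ such that every cap of radius $R_k/k^2$ in $\Sigma(x_k,R_k)\subset\partial D_a$ meets $Z_a$. Take $r_k=R_k/k$. The functions $u_k$ of Lemma \ref{parab} are convex and locally uniformly bounded. They agree with the rescaled graph of $\partial D_a$ on sets which become dense in $\R^m$, so they converge to $|y|^2/(2a)$. Part (1) of the lemma gives $\la\ge n/a$, a contradiction. Hence $\dim Z_a<n-1$ by \eqref{por}.

Consequently almost every $x\in\partial\oo$ satisfies $a<|x|<1$. By Alexandrov's theorem, $\partial\oo$ has a second order expansion at almost every such point. Suppose that the Gauss curvature at $x$ is positive. Then the tangent hyperplane meets $\oo$ only at $x$, and so it misses $D_a$. Both parts of Lemma \ref{parab} apply with $x_k=x$, and they contradict each other.
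\end{proof}

\section{Further properties of the solutions}\label{secfurther}

\subsection{Values of $\la$ near the first threshold}

Before proving Theorem \ref{fractal} we give two lemmas. The first concerns the limit objects, which are packings of balls. Let $B$ be the open unit ball of $\R^m$ and let $L=10^5$.

\begin{lemma}\label{packing}
Let $w:B\to[0,\infty)$ be continuous, with $w(0)\le1/100$. Assume that $w+|y|^2/2$ is locally affine on $\{w>0\}$. Then there are finitely many disjoint balls $B(y_k,4s_k)\subset B(0,1/2)$ such that
$$
w(y_k)=0,\qquad w\le\tfrac12Ls_k^2\ \text{ on }B(y_k,4s_k),\qquad\sum_ks_k^{m-1}\ge2 .
$$
\end{lemma}

\begin{proof}
On each component of $\{w>0\}$ we have $2w=\rho_j^2-|y-c_j|^2$ for some $c_j$ and $\rho_j>0$. Put $B_j=B(c_j,\rho_j)$. The component is open and relatively closed in the convex set $B_j\cap B$, so it equals $B_j\cap B$. If a point of $B$ lies in the closures of two different balls $B_j$, these are externally tangent there. Such \emph{tangency points} are therefore at most countable. Let $Z=\{w=0\}\cap B(0,1/3)$.

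\smallskip
Step 1: $\HH^{m-1}(Z)=\infty$.

The set $Z$ is not empty, because if $0\in B_j$ then $(\rho_j-|c_j|)^2\le2w(0)<1/9$. Suppose that $\HH^{m-1}(Z)<\infty$. Then some $B_j$ meets $B(0,1/3)$ without containing it, so $Z$ contains a relatively open piece of $\partial B_j$. Thus the lines in a fixed direction which meet $Z$ form a set of positive measure.

Almost all of these lines meet $Z$ in a finite set, because $\HH^{m-1}(Z)<\infty$. Almost all of them avoid the tangency points, because $m\ge2$. But an isolated zero of $w$ on a line is the common endpoint of two intervals, each contained in some $B_j$. The two balls are different, by convexity, so this zero is a tangency point. This is a contradiction.

\smallskip
Step 2: if $x\in Z$ is not a tangency point, there are arbitrarily small $s$ such that at most one $B_j$ with $\rho_j>10s$ meets $B(x,s)$.

Let $0<s<s_0<1/40$. Suppose that three such balls meet $B(x,s)$. Each contains a ball of radius $10s$ which meets $B(x,s)$. These smaller balls lie in $B$, so they are disjoint. Their centers $z_1,z_2,z_3$ then satisfy
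$$
3(20s)^2\le\sum_{i<j}|z_i-z_j|^2\le3\sum_i|z_i-x|^2\le9(11s)^2,
$$
which is false.

Put $d_j=\operatorname{dist}(x,B_j)$. We have shown that the open intervals
$$
\big(\max\{d_i,d_j\},\ \min\{\rho_i,\rho_j\}/10\big)\cap(0,s_0),\qquad i<j,
$$
are pairwise disjoint. None of them is all of $(0,s_0)$, since $x$ is not a tangency point. By connectedness they do not cover $(0,s_0)$, and any uncovered $s$ will do.

\smallskip
Step 3: choice of the balls.

Take $x$ and $s$ as in Step 2. Choose orthogonal unit vectors $e,e'$ such that the exceptional large ball, if there is one, lies in $\{y:(y-x)\cdot e<0\}$. Consider the segment with endpoints $x'\pm se'/2$, where $x'=x+se/200$. If $w>0$ on this segment, then it lies in a single $B_j$ with $\rho_j\le10s$. In that case $\rho_j^2-|x'-c_j|^2>s^2/4$, and hence
$$
\rho_j^2-|x-c_j|^2>\frac{s^2}4-\frac{s^2}{10}-\frac{s^2}{200^2}>0 ,
$$
contradicting $w(x)=0$. So the segment contains a zero $y$ of $w$.

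Put $s'=s/800$. The ball $B(y,4s')$ lies in $B(x,s)$ and meets only balls $B_j$ with $\rho_j\le10s$. For $z\in B(y,4s')\cap B_j$, since $y\notin B_j$, we have
$$
w(z)\le\rho_j(\rho_j-|z-c_j|)\le\rho_j|z-y|\le32000\,s'^2\le\tfrac12Ls'^2 .
$$

Fix $s_0$, and choose $s(x)<s_0$ as in Step 2 for each $x\in Z$ which is not a tangency point. The $5r$-covering lemma gives countably many disjoint balls $B(x,s(x))$ whose fivefold enlargements cover all these points. By Step 1, the sum of $s(x)^{m-1}$ over this family is as large as we wish when $s_0$ is small. A finite subfamily of the corresponding balls $B(y,4s')$ has the required properties.
\end{proof}

Let $g_K(x)=\inf\{\tau>0:x\in\tau K\}$ be the gauge of a body $K$. For a solution $\oo$, the function $\omega=g_\oo-1$ is nonnegative on $S$ and vanishes exactly on $Z_b$. We call a cap $\Sigma(p,r)\subset S$ \emph{good} if
$$
\omega(p)\le r^2/100\qquad\text{and}\qquad\omega\le Lr^2\ \text{ on }\Sigma(p,r).
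$$

\begin{lemma}\label{branch}
There is $\sigma=\sigma(n)\in(0,1/2)$ with the following property. Let $\oo$ solve \eqref{PB}, with any $a\in(0,1)$ and $0<\ep<\sigma$, and let $\Sigma(p,r)$ be good, with $r<\sigma$. Then there are finitely many good caps $\Sigma(p_k,r_k)$ such that the caps $\Sigma(p_k,2r_k)$ are disjoint subsets of $\Sigma(p,r)$, and
$$
\sigma r\le r_k\le r/2,\qquad\sum_kr_k^{m-1}\ge2r^{m-1}.
$$
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\sigma\to0$. We omit the index of the sequence; along it $\ep\to0$ and $r\to0$. After a rotation we may keep $p$ fixed, and we identify $p^\perp$ with $\R^m$.

The map $\pi(y)=(p+ry)/|p+ry|$ sends $B$ into $\Sigma(p,r)$ and multiplies distances by $r(1+o(1))$. The functions
\begin{equation}\label{blow}
\frac{g_\oo(p+ry)-1}{r^2}=\frac{|y|^2}2+\frac{\omega(\pi(y))}{r^2}+o(1)
\end{equation}
are convex and uniformly bounded on $B$. A subsequence converges locally uniformly to a convex function $u=|y|^2/2+w$, with $w\ge0$ and $w(0)\le1/100$.

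Let $U$ be an open ball with compact closure in $\{w>0\}$. We claim that $u$ is affine on $U$. In proving this we let constants depend on $U$.

By Lemma \ref{approx}, for each term of the sequence there is a truncated ball $K$ with $E_i\le2\ep f_i$ for all $i$ and $|g_K-g_\oo|\le r^3$ on $S$. The functions $u_K(y)=r^{-2}(g_K(p+ry)-1)$ also converge to $u$. Now $g_K(x)=\max\{|x|,\max_i x\cdot\nu_i/h_i\}$, and $w$ has a positive lower bound on $U$. Hence eventually
$$
u_K=\max_iA_i\ \text{ on }U,\qquad A_i(y)=\frac1{r^2}\Big(\frac{(p+ry)\cdot\nu_i}{h_i}-1\Big).
$$
The gradient of $A_i$ is $\nu_i'/(rh_i)$, where $\nu_i'$ is the projection of $\nu_i$ on $p^\perp$.

Call $i$ \emph{active} if $A_i=u_K$ somewhere in $U$; such an index has $h_i<1$. The functions $u_K$ are uniformly bounded and uniformly Lipschitz on $U$. So an active index satisfies $|\nu_i'|\le Cr$ and $h_i=p\cdot\nu_i+O(r^2)$. As $h_i>0$, this gives $|\nu_i-p|\le C_1r$ and $h_i\ge1-(C_1r)^2$ for some constant $C_1$. Lemma \ref{local}, applied with radius $C_1r$, now yields
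\begin{equation}\label{small}
\sum_{i<j\text{ active}}t_{ij}f_{ij}\le C\sum_iv_iE_i\le C\ep\sum_iv_if_i\le C\ep r^m .
\end{equation}

The measure $\Delta u_K$ on $U$ is carried by the interfaces $\{A_i=A_j=u_K\}$. Its density there is $|\nabla A_i-\nabla A_j|$, which is at most $Ct_{ij}/r$ by \eqref{elem}. If $y$ lies on this interface, the point $x=(p+ry)/g_K(p+ry)$ belongs to $F_i\cap F_j$. It satisfies $x\cdot p\ge1/2$ and $ry=x/(x\cdot p)-p$. So the interface has $\HH^{m-1}$ measure at most $Cr^{1-m}f_{ij}$. By \eqref{small},
$$
0\le\Delta u_K(U)\le C\ep\to0 .
$$
Thus $u$ is convex and harmonic on $U$, hence affine, as claimed.

Apply Lemma \ref{packing} to $w$, and put $p_k=\pi(y_k)$, $r_k=s_kr$. The family $(y_k,s_k)$ is finite and fixed. Far along the sequence we therefore have $\sigma\le s_k\le1/2$ and $\Sigma(p_k,2r_k)\subset\pi(B(y_k,4s_k))$, and the caps $\Sigma(p_k,r_k)$ are good by \eqref{blow}. This contradicts the choice of the sequence.
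\end{proof}

\begin{proof}[Proof of Theorem \ref{fractal}]
The upper bound is Proposition \ref{upper}. For the lower bound, take $\sigma$ from Lemma \ref{branch} and put $r_0=\sigma/2$. By Proposition \ref{balls}, if $\ep$ is small enough in terms of $n$, then $\omega\le r_0^2/100$ on $S$. We also require $\ep<\sigma$. Every cap of radius $r_0$ is then good.

Starting from one of them, apply Lemma \ref{branch} repeatedly. This produces a tree of good caps. Let $X$ be the set of points which lie in the closure of a cap of every generation. The radii tend to zero, so $\omega=0$ on $X$, that is, $X\subseteq Z_b$.

Define $\delta>0$ by $\sigma^\delta=1/2$, and let $d=m-1+\delta$. The children of a cap of radius $r$ satisfy
$$
\sum_kr_k^d\ge(\sigma r)^\delta\,2r^{m-1}=r^d .
$$
Construct a probability measure $\mu$ on $X$ by sharing the mass of each cap among its children in proportion to $r_k^d$. A cap of radius $r$ in the tree receives mass at most $(r/r_0)^d$. In particular $\mu$ has no atoms.

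Let $Y\subseteq X$ have at least two points, and let $r$ be the radius of the last cap of the tree whose closure contains $Y$. Then $Y$ meets the closures of two of its children. Their doubles are disjoint, so $\operatorname{diam}Y\ge2\sigma r$. Hence $\mu(Y)\le C(\operatorname{diam}Y)^d$. It follows that $\HH^d(X)>0$, and so $\dim Z_b\ge n-2+\delta$. We decrease $\delta_n$, if necessary, so that $\delta_n\le\delta$.
\end{proof}

\subsection{Larger values of $\la$}

\begin{proof}[Proof of Theorem \ref{further} (1)]
We may assume $\oo\ne D_1$, so that $P(\oo)>n|\oo|$. Take the bodies $K_N$ of Lemma \ref{approx}. They satisfy $\partial_iP\le\la'f_i$, where $\la'>\la$ is at our disposal. By \eqref{der} and \eqref{mink}, and since $\la\le m$,
$$
\sum_it_i\ell_i=\sum_i(mf_i-h_i\partial_iP)\ge m\big(P(K_N)-n|K_N|\big)-(\la'-\la)P(K_N).
$$
For $\la'$ close to $\la$ and all large $N$, the right side exceeds some $\gamma>0$ independent of $N$.

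On the other hand, for every ball $B(x,s)$,
\begin{equation}\label{rim}
\sum_it_i\,\HH^{m-1}\big(F_i\cap S\cap B(x,s)\big)\le Cs^{m-1}.
\end{equation}
Indeed, the nearest point projection onto $K_N$ is $1$-Lipschitz. Its fiber over a point of $F_i\cap S\cap B(x,s)$ contains a planar sector of angle $\alpha_i\ge t_i$ and radius $s$, which lies in $B(x,2s)$. The coarea formula therefore bounds the left side of \eqref{rim} by $2s^{-2}|B(x,2s)|$.

Cover the compact set $Z_b$ by finitely many open balls of radii $s_k$. For large $N$ they also cover $K_N\cap S$. Thus $\gamma\le C\sum_ks_k^{m-1}$, and $\HH^{m-1}(Z_b)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{further} (2)]
Assume $\Lambda=\sqrt{\la/n}\ge8$, and let $x\in Z_b$. Near $x$, the boundary is the graph over the tangent hyperplane of $S$ of a convex function $\varphi$, with $\varphi(0)=0$ and $\varphi(y)\ge|y|^2/2$.

For small $r$, remove the part of $\oo$ below height $r^2/2$. The set $G=\{\varphi\le r^2/2\}$ lies in $\{|y|\le r\}$. The volume decreases by at least $r^2\HH^m(G)/(2n)$, and the perimeter by at most $\frac12\int_G|\nabla\varphi|^2$. By minimality, $|\nabla\varphi(y)|\ge\Lambda r$ at some $y\in G$.

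The corresponding supporting hyperplane cuts from $S$ a cap which misses $Z_b$. The center of this cap is at distance at least $\arctan(\Lambda r)$ from $x$. Its closure contains the point of $S$ below $(y,\varphi(y))$, which is within $2r$ of $x$. For small $r$, its radius is therefore at least $\Lambda r/2-2r\ge\Lambda r/4$. Hence $\Sigma(x,\Lambda r/2+2r)$ contains a cap of radius $\Lambda r/4$ which misses $Z_b$. So $Z_b$ is $\frac\Lambda{2\Lambda+8}$-porous, and we conclude by \eqref{por}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{further} (3)]
Here we normalize $a=1$ instead of $b=1$, so that $\beta=\la-m\in(0,1)$. Suppose that the solution $\oo$ is a polytope. We keep the notation $h_i,f_i,f_{ij},\theta_{ij},t_{ij}$ for its facets, and we let constants depend on $\oo$.

\smallskip
Step 1: the outer constraint has no effect up to second order.

If $x=\sum\mu_kx_k$ is a convex combination of the vertices, then
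$$
b^2-|x|^2\ge\sum_{k<l}\mu_k\mu_l|x_k-x_l|^2\ge c\min_k|x-x_k| .
$$
Let $K$ be convex, with $D_1\subseteq K\subseteq(1+C\tau)\oo$ and $\tau$ small. By the last inequality, $K$ and the competitor $K\cap D_b$ coincide outside balls of radius $O(\tau)$ about the vertices. Their volumes and perimeters therefore differ by $O(\tau^m)$. Since $m\ge3$,
\begin{equation}\label{free}
J_\la(K)\ge J_\la(\oo)-o(\tau^2).
\end{equation}

\smallskip
Step 2: every facet is tangent to $D_1$.

We use the classical formulas $\partial_jf_i=f_{ij}/\sin\theta_{ij}$ and $\partial_if_i=-\sum_jf_{ij}\cot\theta_{ij}$, in which only adjacent facets contribute. Put $w_i=h_i-1\ge0$. If $w_i>0$, we may move the $i$-th facet both ways, and \eqref{free} gives $\sum_jt_{ij}f_{ij}=\la f_i$.

Let $K_\tau$ be the polytope with the same normals and with support numbers $h_i+\tau w_i$. If $w_i>0$, the area $f_i(\tau)$ of its $i$-th facet satisfies
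$$
f_i'(0)=\sum_j\frac{w_j-w_i\cos\theta_{ij}}{\sin\theta_{ij}}f_{ij}=mf_i-\sum_jt_{ij}f_{ij}=-\beta f_i .
$$
By the Brunn--Minkowski inequality, $f_i(\tau)^{1/m}$ is concave near $0$. Hence $W(\tau)=\sum_iw_if_i(\tau)$ satisfies
$$
W'(0)=-\beta W(0),\qquad W(\tau)\le W(0)(1-\beta\tau/m)^m .
$$
Moreover $\frac d{d\tau}|K_\tau|=W(\tau)$ and $n|K_\tau|=P(K_\tau)+(1+\tau)W(\tau)$. Thus $J_\la(K_\tau)=(\beta-1)|K_\tau|+(1+\tau)W(\tau)$, and
\begin{align*}
J_\la(K_\tau)-J_\la(\oo)&\le W(0)\Big[(\beta-1)\Big(\tau-\frac{\beta\tau^2}2\Big)+(1+\tau)\Big(1-\frac{\beta\tau}m\Big)^m-1\Big]+o(\tau^2)\\
&=-\frac{\beta\la}{2m}W(0)\tau^2+o(\tau^2).
\end{align*}
By \eqref{free} we must have $W(0)=0$, that is, $h_i=1$ for all $i$.

\smallskip
Step 3: circumscribed polytopes are not optimal.

For small $p\in\R^n$ consider the projective map
$$
T_p(x)=\frac{x_\parallel-p+\sqrt{1-|p|^2}\,x_\perp}{1-p\cdot x},
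$$
where $x_\parallel$ and $x_\perp$ are the components of $x$ parallel and orthogonal to $p$. It maps $D_1$ onto itself. So $T_p\oo$ is again a circumscribed polytope, and $J_\la(T_p\oo)=(\la-n)|T_p\oo|$. The Jacobian of $T_p$ is $(1-|p|^2)^{(n+1)/2}(1-p\cdot x)^{-n-1}$. Hence the mean of $|T_p\oo|$ over $|p|=\tau$ equals
$$
|\oo|+\frac{n+1}{2n}\,\tau^2\int_\oo\big((n+2)|x|^2-n\big)\,dx+o(\tau^2).
$$
The integral is positive, because the integrand has mean zero on $D_1$ and is positive outside $D_1$. As $\la<n$, this contradicts \eqref{free}.
\end{proof}

\section{Some open problems}\label{open}

The constant $\ep_n$ and the lower bound in Theorem \ref{fractal} come from a compactness argument and are not explicit. We have not determined the set of all $\la$ for which $\dim Z_b>n-2$. For $n=3$ it is natural to ask whether $\dim Z_b$ tends to the dimension of the Apollonian gasket as $\la$ decreases to $1/b$.

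We also do not know whether a polytope can ever solve \eqref{PB} when $n\ge3$ and $\la\ne n/a$. By Theorems \ref{main} and \ref{further}, this could happen only for $\frac2b<\la<\frac3a$ if $n=3$, and only for $\frac{n-1}b<\la\le\frac{n-1}a$ if $n\ge4$.

\end{document}
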